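\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Convexity and regularity of the volume function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Tosatti that the volume function is locally $C^{1,1}$ on the big cone. The volume is log-concave, we show directly that it is convex in K\"ahler directions, and these two properties force $C^{1,1}$ regularity. The argument works on every compact K\"ahler manifold. It does not use the differentiability of the volume, positive intersection products, or the transcendental Morse inequality.
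\end{abstract}

\maketitle

\section{Introduction}
\subsection{The volume function}
Let $D$ be a divisor on a complex projective manifold $X^n$. The growth of the spaces of sections of its multiples is recorded by the volume
$$\vol(D)=\limsup_{m\to\infty}\frac{h^0(X,mD)}{m^n/n!},$$
which induces a continuous function on $N^1(X,\mathbb{R})$, see \cite[\S 2.2.C]{Laz}.

Boucksom \cite{Bo} extended this function to all $(1,1)$-classes on a compact connected K\"ahler manifold $X^n$. For $\alpha\in H^{1,1}(X,\mathbb{R})$, let $\mathcal{P}(\alpha)$ be the convex set of closed positive $(1,1)$-currents in $\alpha$. The absolutely continuous part $T_\ac$ of such a current $T$ is a semipositive form with $L^1$ coefficients, and one sets
\begin{equation}\label{def}
\vol(\alpha):=\sup_{T\in\mathcal{P}(\alpha)}\int_X T_\ac^n,
\end{equation}
with $\vol(\alpha):=0$ if $\mathcal{P}(\alpha)$ is empty. It is shown in \cite{Bo} that $\vol$ is finite and continuous, that $\vol(\alpha)=\int_X\alpha^n$ for $\alpha$ nef, and that $\{\vol>0\}$ is the open convex cone $\mathcal{B}_X$ of big classes.

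\subsection{Optimal regularity}
Differentiability of the volume at big divisor classes is due to Boucksom-Favre-Jonsson \cite{BFJ} and Lazarsfeld-Musta\c{t}\u{a} \cite{LM}. For general $(1,1)$-classes it is deduced from the transcendental Morse inequality, which was conjectured in \cite{BDPP} and proved by Witt Nystr\"om \cite{WN} on projective manifolds and recently by Tosatti \cite{To} on compact K\"ahler manifolds. The deduction (see Boucksom's appendix to \cite{WN}) goes through positive intersection products, and yields the formula
\begin{equation}\label{grad}
\frac{d}{dt}\bigg|_{t=0}\vol(\alpha+t\beta)=n\langle\alpha^{n-1}\rangle\cdot\beta,\quad \alpha\in\mathcal{B}_X.
\end{equation}

Answering a question from \cite{FLT}, Cao and Tosatti \cite[Theorem 1.1]{CT} proved the following result for $X$ projective, and for $X$ K\"ahler subject to the conjecture of \cite{BDPP}. The latter hypothesis was then removed by \cite{To}.

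\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold. Then $\vol$ is differentiable on $\mathcal{B}_X$ with locally Lipschitz gradient.
\end{theorem}

This is sharp, since $\vol$ fails to be $C^2$ on the big cone of the blowup of $\mathbb{P}^2$ at a point. The two proofs in \cite{CT} both start from \eqref{grad} and show that its right-hand side is locally Lipschitz in $\alpha$. An analog for Hessian volumes is proved in \cite[Proposition 7.6]{CLNQ}, using intersection numbers on modifications.

In this note we bypass the Morse inequality, positive products and \eqref{grad} altogether. In their place we give a direct one-page proof of the following inequality.

\begin{theorem}\label{convex}
Let $(X,\omega)$ be a compact K\"ahler manifold. For every $\alpha\in H^{1,1}(X,\mathbb{R})$ we have
\begin{equation}\label{mid}
2\,\vol(\alpha)\leq\vol(\alpha-[\omega])+\vol(\alpha+[\omega]).
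\end{equation}
Consequently $t\mapsto\vol(\alpha+t[\omega])$ is convex on $\mathbb{R}$.
\end{theorem}

Theorem \ref{main} is then a matter of calculus. The Hessian of $-\log\vol$ is positive semidefinite, Theorem \ref{convex} bounds its diagonal entries in a basis of K\"ahler classes, and a semidefinite matrix is controlled by its diagonal. Two more known results follow at once from Theorem \ref{convex}: the second theorem of \cite{CT}, and the Morse inequality of \cite{WN,To} itself.

\begin{corollary}\label{cor}
Let $X^n$ be a compact K\"ahler manifold. Then
\begin{itemize}
\item[(a)] $\vol$ is locally Lipschitz on all of $H^{1,1}(X,\mathbb{R})$;
\item[(b)] $\vol(\alpha-\beta)\geq\int_X\alpha^n-n\int_X\alpha^{n-1}\cdot\beta$ for all nef classes $\alpha,\beta$.
\end{itemize}
\end{corollary}

\begin{rmk}
Theorem \ref{convex} can also be read off from \eqref{grad} and the monotonicity of positive products. Our contribution is to prove it directly and to derive the regularity from it. The idea of applying Yau's theorem \cite{Ya} to a volume form supplied by the Hahn-Banach theorem is due to Chiose \cite{Chi}, building on Demailly \cite{De} and Lamari \cite{Lam}, and was developed in \cite{Xi,Po,To}. Those works separate convex sets of currents, which leads to Gauduchon metrics, and Tosatti \cite{To} reaches the sharp bound by concentrating mass on a null set. Here we separate a point from a convex set of \emph{functions}, and neither device is needed. The operator $\Phi$ used for this purpose is familiar from the $J$-equation \cite{Che}; see also \cite[Theorem 4.7]{Liu} for a version of Lamari's duality in that setting.
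\end{rmk}

Section \ref{s2} contains the complete proofs of Theorems \ref{convex} and \ref{main}. In section \ref{s3} we deduce Corollary \ref{cor}, and we note that \eqref{mid} takes only a few lines if one grants the Morse inequality, or if one considers only divisors.

\section{Convexity and $C^{1,1}$ regularity}\label{s2}
Besides the properties recalled after \eqref{def}, we use two facts from Boucksom's paper \cite{Bo}, numbered as in its arXiv version. Volume forms are always smooth and strictly positive.

\begin{itemize}
\item[(CY)] \cite[Theorem 4.6]{Bo} If $\alpha$ is big and $\nu$ is a volume form with $\int_X\nu=\vol(\alpha)$, then some $T\in\mathcal{P}(\alpha)$ satisfies $T_\ac^n=\nu$ a.e.
\item[(SC)] \cite[Lemma 3.5]{Bo} If positive $(1,1)$-currents $R_k$, not necessarily closed, converge weakly to $R$, then $R_\ac^n\geq\liminf_k R_{k,\ac}^n$ a.e.
\end{itemize}
The first is the Calabi-Yau theorem for a big class. It is stated in \cite{Bo} for $\nu$ a multiple of the top power of a K\"ahler form, and every volume form is of this kind by \cite{Ya}. The second is elementary: in a chart, Jensen's inequality gives $\det(R_k*\chi)^{1/n}\geq(\det R_{k,\ac})^{1/n}*\chi$ for a mollifier $\chi$; one lets $k\to\infty$ using Fatou's lemma, and then shrinks $\chi$.

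\begin{proof}[Proof of Theorem \ref{convex}]
Put $c:=2\vol(\alpha)-\vol(\alpha+[\omega])$. We must show that $\vol(\alpha-[\omega])\geq c$, so we may assume $c>0$, and then $\alpha$ is big. Fix a volume form $\mu$ with $\int_X\mu=c$. For a positive definite $(1,1)$-form $A$ at a point of $X$, let
$$\Phi(A):=\frac{nA^{n-1}\wedge\omega+\mu}{A^n}=\mathrm{tr}_A\,\omega+\frac{\mu}{A^n}.$$
This is a convex and decreasing function of $A$, because $\mathrm{tr}(A^{-1})$ and $1/\det A$ are convex and decreasing on positive definite Hermitian matrices. Moreover,
\begin{equation}\label{point}
\Phi(A)\leq s\quad\Longrightarrow\quad A-\frac{\omega}{s}>0\quad\text{and}\quad\Big(A-\frac{\omega}{s}\Big)^n\geq\frac{\mu}{s}.
\end{equation}
Indeed, the eigenvalues $\lambda_i>0$ of $\omega/s$ with respect to $A$ then satisfy $1-\sum\lambda_i\geq\mu/(sA^n)>0$, so $\lambda_i<1$ and $\prod(1-\lambda_i)\geq1-\sum\lambda_i\geq \mu/(sA^n)$. We therefore look for currents in $\alpha$ on which $\Phi$ is at most $1$, up to a small error.

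\smallskip
\noindent\emph{Step 1: $\Phi\leq1$ on average, for any given weight.}
Let $\rho>0$ be a smooth function, scaled so that $\int_X\rho\mu=\vol(\alpha)$. By (CY) there is $T\in\mathcal{P}(\alpha)$ with $T_\ac^n=\rho\mu$; in particular $T_\ac>0$ a.e. Since $nT_\ac^{n-1}\wedge\omega\leq(T_\ac+\omega)^n-T_\ac^n$, the definition \eqref{def} gives
\begin{equation}\label{avg}
\begin{split}
\int_X\Phi(T_\ac)\,\rho\mu&=\int_X nT_\ac^{n-1}\wedge\omega+c\\
&\leq\vol(\alpha+[\omega])-\vol(\alpha)+c=\int_X\rho\mu.
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 2: removing the weight.}
Fix $\ve>0$, and for $T\in\mathcal{P}(\alpha)$ put $g_T:=\Phi(T_\ac+\ve\omega)$. These functions are bounded uniformly in $T$, since $0\leq g_T\leq\Phi(\ve\omega)$. By the convexity of $\Phi$, the set
$$\mathcal{C}:=\{g\in L^2(\mu)\ :\ g\geq g_T\text{ a.e., for some }T\in\mathcal{P}(\alpha)\}$$
is convex. We claim that the constant $1$ lies in its closure. If not, the Hahn-Banach theorem gives $\rho\in L^2(\mu)$ and $\delta>0$ with
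$$\int_X(g-1)\rho\mu\geq\delta\quad\text{for all }g\in\mathcal{C}.$$
As $\mathcal{C}$ is stable under adding nonnegative $L^2$ functions, we have $\rho\geq0$. As the $g_T$ are uniformly bounded, we can replace $\rho$ by a smooth strictly positive function close to it in $L^2$, and still have $\int_X(g_T-1)\rho\mu>0$ for every $T\in\mathcal{P}(\alpha)$. Rescale $\rho$ and take $T$ as in Step 1. Since $g_T\leq\Phi(T_\ac)$, this contradicts \eqref{avg}, proving the claim.

\smallskip
\noindent\emph{Step 3: passing to the limit.}
Applying the claim with $\ve=1/k$, we find $T_k\in\mathcal{P}(\alpha)$ such that
$$s_k:=\max\{1,\Phi(T_{k,\ac}+\omega/k)\}\longrightarrow1\quad\text{in }L^2(\mu).$$
The masses $\int_XT_k\wedge\omega^{n-1}$ are all equal, so after taking a subsequence we have $T_k\to T\in\mathcal{P}(\alpha)$ weakly and $s_k\to1$ a.e. The current
$$R_k:=T_k+\frac{\omega}{k}-\frac{\omega}{s_k}$$
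has the same singular part as $T_k$, so by \eqref{point} it is positive and $R_{k,\ac}^n\geq\mu/s_k$ a.e. By dominated convergence, $R_k\to T-\omega$ weakly. Hence $T-\omega\in\mathcal{P}(\alpha-[\omega])$, and (SC) gives $(T-\omega)_\ac^n\geq\mu$ a.e. Thus $\vol(\alpha-[\omega])\geq\int_X\mu=c$, which is \eqref{mid}.

Since $\alpha$ and $\omega$ are arbitrary, the continuous function $t\mapsto\vol(\alpha+t[\omega])$ is midpoint convex, hence convex.
\end{proof}

The calculus statement that we need is an instance of a well-known principle, that separate convexity turns a one-sided second order bound into a two-sided one (cf. \cite{BKK}).

\begin{proposition}\label{calc}
Let $u$ be a concave function on an open convex set $U\subset\mathbb{R}^N$, and suppose that $e^u$ is convex along every segment parallel to a coordinate axis. Then $u\in C^{1,1}_{\rm loc}(U)$.
\end{proposition}
\begin{proof}
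Being concave, $u$ is Lipschitz on any ball $B\Subset U$, say with constant $L$. Let $e_i$ be a coordinate vector, suppose that $x\pm te_i\in B$ and $L|t|\leq1$, and put $a_\pm:=u(x\pm te_i)-u(x)$. Since $e^a\leq1+a+a^2$ for $|a|\leq1$, the hypothesis gives
$$2\leq e^{a_+}+e^{a_-}\leq2+a_++a_-+2L^2t^2,$$
that is,
$$u(x+te_i)+u(x-te_i)-2u(x)\geq-2L^2t^2.$$
On any smaller ball, the mollifications $u_\delta$ inherit this inequality, the concavity and the Lipschitz bound. So $-D^2u_\delta$ is positive semidefinite with diagonal entries at most $2L^2$, and therefore all its entries are at most $2L^2$ in absolute value. Letting $\delta\to0$, the Arzel\`a-Ascoli theorem shows that $u$ is $C^{1,1}$ on the smaller ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first recall why $\log\vol$ is concave on $\mathcal{B}_X$. Given $\alpha_0,\alpha_1\in\mathcal{B}_X$ and a volume form $\nu$ of mass $1$, (CY) provides $T_j\in\mathcal{P}(\alpha_j)$ with $T_{j,\ac}^n=\vol(\alpha_j)\nu$. For $t\in[0,1]$, the concavity of $\log\det$ gives
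$$((1-t)T_0+tT_1)_\ac^n\geq\vol(\alpha_0)^{1-t}\,\vol(\alpha_1)^t\,\nu\quad\text{a.e.},$$
and it remains to integrate over $X$.

Now identify $H^{1,1}(X,\mathbb{R})$ with $\mathbb{R}^N$ by means of a basis of K\"ahler classes, which exists because the K\"ahler cone is open. By Theorem \ref{convex}, Proposition \ref{calc} applies to $u=\log\vol$ on $U=\mathcal{B}_X$. Hence $u$ is locally $C^{1,1}$, and so is $\vol=e^u$.
\end{proof}

\section{Volume along K\"ahler segments}\label{s3}
Nothing in this section is needed for Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Use the same coordinates as above. Given $r>0$, let $M$ be the maximum of $\vol$ on $[-r-1,r+1]^N$. A convex function from $[-r-1,r+1]$ to $[0,M]$ is $M$-Lipschitz on $[-r,r]$. Thus $\vol$ is $M$-Lipschitz in each variable on $[-r,r]^N$, hence Lipschitz there.

(b) By continuity we may take $\alpha,\beta$ K\"ahler. The convex function $f(t)=\vol(\alpha+t\beta)$ equals $\int_X(\alpha+t\beta)^n$ near $t=0$, and the assertion is the tangent line inequality $f(-1)\geq f(0)-f'(0)$.
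\end{proof}

\begin{rmk}
Conversely, if one grants the Morse inequality on $X$ and its blowups (as \cite{WN} allows for $X$ projective), then \eqref{mid} is immediate. We may assume that $\alpha$ is big. Fujita approximation \cite[Theorem 1.4]{Bo} gives a composition of blowups $\pi:Y\to X$ with $\pi^*\alpha=\gamma+[E]$, where $E$ is an effective $\mathbb{R}$-divisor and $\gamma$ is a K\"ahler class with $\int_Y\gamma^n$ arbitrarily close to $\vol(\alpha)$. Then
$$\vol(\alpha\pm[\omega])\geq\vol(\gamma\pm\pi^*[\omega])\geq\int_Y\gamma^n\pm n\int_Y\gamma^{n-1}\cdot\pi^*[\omega],$$
by the binomial formula for the plus sign and the Morse inequality for the minus sign. Adding the two gives \eqref{mid}. So, starting from the Morse inequality, Theorem \ref{main} requires only this display, log-concavity and Proposition \ref{calc}.
\end{rmk}

\begin{rmk}
For divisors on a projective manifold, \eqref{mid} is a form of Castelnuovo's pencil trick. Let $D$ be a divisor and $H$ an ample divisor, and for large $m$ choose nonzero $\sigma_1,\sigma_2\in H^0(X,mH)$ whose divisors have no common component. The map $(v_1,v_2)\mapsto\sigma_1v_1+\sigma_2v_2$ fits into an exact sequence
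$$0\to H^0(X,m(D-H))\to H^0(X,mD)^{\oplus2}\to H^0(X,m(D+H)),$$
and counting dimensions gives $2\vol(D)\leq\vol(D-H)+\vol(D+H)$. This extends to real classes by homogeneity and continuity. Together with the log-concavity of the volume of divisors \cite{LM} and Proposition \ref{calc}, it gives an algebraic proof of $C^{1,1}$ regularity on $\mathcal{B}_X\cap N^1(X,\mathbb{R})$.
\end{rmk}

\end{document}
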